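\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Nash valuations and essential valuations of $cA/r$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
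\begin{abstract}
We determine the essential valuations of every terminal threefold singularity of type $cA/r$, algebraic or analytic,
with no assumption on the index or on $\Q$-factoriality. The answer is a subset-sum condition on the branches of the
defining equation. We also determine the Nash valuations of $cA/r$ singularities in every dimension.
\end{abstract}
\maketitle

\section{Introduction}
The arcs through an isolated singular point $P$ of a complex variety fall into finitely many irreducible families.
One would like to recognize these families on a resolution.

Nash \cite{nash} attached to each family a divisorial valuation, now called a Nash valuation. He showed that it is
\emph{essential}: its center on every resolution is an irreducible component of the fiber over $P$. The Nash problem
asks whether this injection, the Nash map, is surjective. It is surjective for surfaces \cite{fp} and for toric varieties
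\cite{ik}, but not in general \cite{ik,dF,jk}. The exceptional divisors of a relative minimal model always give Nash
valuations \cite{dFD}, but a terminal singularity has no such divisors.

Johnson and Koll\'ar \cite{jk} found the Nash valuations of the hypersurfaces $xy=f(z_1,\dots,z_n)$, and the essential
valuations of the threefolds $xy=z^2-u^m$. H.-K. Chen \cite{chen} found the Nash valuations of terminal threefolds of type
$cA/r$. He also found their essential valuations when $r=1$ or when the singularity is analytically $\Q$-factorial. In the
remaining case he gave an example of an essential valuation which is not Nash, and left the classification open
\cite[Remark 5.6]{chen}. Later, Lin \cite{lin} showed that divisors of minimal discrepancy over $cAx/2$ points give
Nash valuations, and Bourqui, Langlois and Mourtada \cite{blm} studied torus actions of complexity one.

In this paper we extend Chen's description of the Nash valuations to all dimensions, and we complete his classification of
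the essential valuations. We begin with the former. Let
\begin{equation}\label{eX}
 X=(xy-f(z_1,\dots,z_n)=0)\subset\Cc^{n+2}/\tfrac1r(a,-a,a_1,\dots,a_n),\qquad \gcd(a,r)=1,
\end{equation}
where $f\neq0$ is an invariant polynomial of multiplicity at least two at the origin $P$. The integers $a_i$ are arbitrary,
and the singularity need not be terminal or isolated. As in \cite{jk}, we consider the arcs through $P$.

For $1\le k\le r$ let $\omega_k\in(0,1]^n$ be the vector congruent to $\frac kr(a_1,\dots,a_n)$ modulo $\Z^n$, and put
$m_k=\wt_{\omega_k}f$. For $\alpha\in\frac{ak}r+\Z$ with $0<\alpha<m_k$, let $v_{k,\alpha}$ be the valuation which is
monomial in $x,z_1,\dots,z_n$ and has the weight vector
\[ v_{k,\alpha}(x,y,z)=(\alpha,\ m_k-\alpha,\ \omega_k).\]
We write $v_{j,\alpha'}\prec v_{k,\alpha}$ if $v_{j,\alpha'}(x,y,z)\le v_{k,\alpha}(x,y,z)$ in every entry and
$\wt_{\omega_k-\omega_j}f>0$.

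\begin{thm}\label{nthm}
Let $X$ be as in \eqref{eX}. The Nash valuations of $X$ over $P$ are exactly those $v_{k,\alpha}$ for which there is no
$v_{j,\alpha'}\prec v_{k,\alpha}$.

In particular, if some monomial of $f$ involves only invariant coordinates, then all the $v_{k,\alpha}$ are Nash
valuations, and there are $m_1+\dots+m_r-1$ of them.
\end{thm}

The case $r=1$ is \cite[Theorem 1]{jk}, and the terminal case with $(a_1,a_2)=(1,0)$ is \cite[Theorem 1.1]{chen}.

We turn to essential valuations. Let $A$ be the local ring of an algebraic or analytic threefold at a terminal singular
point $P$ of type $cA/r$, $r\ge1$, and let $X=\Spec A$. The completion $\hat A$ is the complete local ring of
\begin{equation}\label{eT}
 (xy-f(z^r,u)=0)\subset\Cc^4_{(x,y,z,u)}/\tfrac1r(a,-a,1,0).
\end{equation}
Put $Z=z^r$. The series $f\in\Cc[[Z,u]]$ is reduced, and it is not divisible by $Z$ if $r>1$. If $r=1$ and the leading form
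of $f$ is a power of a linear form, we choose $z$ to be that linear form. In the analytic case we take $f$ and the
coordinates to be convergent.

Let $f=f_1\cdots f_\ell$ be the factorization into irreducibles in $\Cc[[Z,u]]$. For any $k\geq1$ let $m_k(g)$ be the weight of
$g\in\Cc[[Z,u]]$ when $\wt(Z,u)=(k,1)$, and put $m_k=m_k(f)$. As above, for $\alpha\in\frac{ak}r+\Z$ with $0<\alpha<m_k$ we
have a monomial valuation
\[ v_{k,\alpha}(x,y,z,u)=(\alpha,\ m_k-\alpha,\ \tfrac kr,\ 1).\]
Its discrepancy is $\frac kr$. By \cite[Theorem 1.1]{chen}, the Nash valuations are the $v_{k,\alpha}$ with $k\le r$. For $k>r$
and $I\subset\{1,\dots,\ell\}$ put
\[ d_{k,j}=m_k(f_j)-m_{k-r}(f_j),\qquad d_k(I)=\sum_{j\in I}d_{k,j}.\]
Let $D_j=(x=f_j=0)$, and let $L$ be the group of all $c\in\Z^\ell$ such that the class of $\sum c_jD_j$ lies in the image of
$\Cl A\to\Cl\hat A$. We call $I$ \emph{admissible} if there is $c\in L$ with $c_i>c_j$ for all $i\in I$ and $j\notin I$.
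The empty set and the whole set are always admissible. In the analytic case every subset is admissible.

\begin{thm}\label{ethm}
Let $X$ be a terminal threefold singularity of type $cA/r$. The essential valuations of $X$ are exactly the following:
\begin{enumerate}[(1)]
\item the Nash valuations $v_{k,\alpha}$, $1\le k\le r$;
\item the valuations $v_{k,\alpha}$, $r<k\le 2r$, for which no admissible set $I$ satisfies
\begin{equation}\label{estar}
 d_k(I)<\alpha<d_k(I)+m_{k-r}.
\end{equation}
\end{enumerate}
The list does not change if one uses only projective resolutions which are isomorphisms outside $P$. For an analytic germ it
also does not change if one allows all proper bimeromorphic morphisms from complex manifolds.
\end{thm}

For $\ell=1$ this is \cite[Theorems 1.3 and 1.4]{chen}, and for analytic germs with $r=1$ and $\ell>1$ it is
\cite[Theorem 1.5]{chen}. That essential valuations can depend on the algebraic structure was discovered by de Fernex
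\cite{dF}. Theorem \ref{ethm} describes this dependence completely for $cA/r$ points.

\begin{cor}\label{ecor}
Let $X$ be a terminal threefold singularity of type $cA/r$.
\begin{enumerate}[(1)]
\item If $X$ is not $\Q$-factorial, then every essential divisor has discrepancy less than two.
\item At least half of the essential valuations of $X$ are Nash valuations, and this proportion is optimal.
\item Let $X$ be an analytic germ. For each $k$, order the factors so that $d_{k,1}\le\dots\le d_{k,\ell}$. The Nash map is
surjective if and only if
\[ d_{k,j}-(d_{k,1}+\dots+d_{k,j-1})\le m_{k-r}\]
for all $r<k\le2r$ and all $j$, with strict inequality when $k=2r$.
\end{enumerate}
\end{cor}

We do not treat essential valuations in dimension greater than three, nor the other types of terminal singularities.

Several tools come from earlier work. We deform arcs with Newton's lemma as in \cite{jk}, and we locate centers by
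discrepancies as in \cite{dF,jk,chen}. Two steps are new. For Theorem \ref{nthm}, a dimension count rules out deformations
whose extra branches run inside the fixed loci of the group. For Theorem \ref{ethm}, we attach a divisor class to a
resolution on which the center of $v_{k,\alpha}$ is a curve in an exceptional surface, and we recover $I$ from this class.

Section \ref{sPre} collects the preliminaries. In Section \ref{sRem} we construct resolutions which show that the
valuations outside our list are not essential. Nash valuations are studied in Section \ref{sNash} and essential valuations
in Section \ref{sEss}. Section \ref{sThm} contains the proofs of the statements above and some examples.

\section{Preliminary}\label{sPre}
\subsection{Arc spaces}
Let $\Arc(X,P)$ be the space of arcs through a point $P$ of a complex variety $X$. The \emph{Nash valuations over $P$} are
the valuations defined by the generic points of its irreducible components. A \emph{wedge} is a morphism
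$\Spec K[[s,t]]\to X$, viewed as a family of arcs with parameter $s$. Its special arc lies in the closure of its generic
arc. The field $K\supset\Cc$ will always be algebraically closed. The \emph{maximal divisorial set} of a divisorial valuation
$v$ is the closure of the set of arcs with valuation $v$.

\begin{lem}[Curve selection lemma, {\cite[Corollary 4.8]{reg}, \cite[Section 11]{dFD2}}]\label{csel}
Let $C$ be a maximal divisorial set which is strictly contained in an irreducible closed set $C'$ of arcs. Then there is a
wedge whose special arc is the generic point of $C$ and whose generic arc lies in $C'\setminus C$.
\end{lem}

\begin{lem}[Newton's lemma, cf. {\cite[Lemma 7]{jk}}]\label{newton}
Let $F\in K[[s,t]]$ with $F(0,t)\ne0$. After $s$ is replaced by a power of $s$, the series $F$ is a unit times a product of
factors $t-\tau(s)$ with $\tau(0)=0$. In particular, every factorization of $F(0,t)$ then lifts to a factorization of $F$.
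\end{lem}

\subsection{Terminal threefolds of type $cA/r$}
Except in Section \ref{sNash}, we use the notation of Theorem \ref{ethm}. A resolution of $X$ is a proper birational
morphism from a regular scheme. Put $B=\Cc[[Z,u]]$ and $\xi=x/z^a$. Let $(A_0,\m)$ be the localization at the origin of the
ring of invariants of $\Cc[[z,u]][x,y]/(xy-f)$. It is a localization of the integral closure of $B[x^r,y^r]$ in
$\Frac(B)(\xi)$, and its completion is $\hat A$.

Every divisor over $P$ is reached by blow-ups with centers over $P$, and these commute with completion. Hence the divisors
over $P$, their residue fields and their discrepancies are the same for $A$, $A_0$ and $\hat A$. We write $v(x)=v(x^r)/r$, and
likewise for $y$ and $z$. The valuation $v=v_{k,\alpha}$ is monomial in $\xi,Z,u$. Its residue field is $\Cc(\zeta,\eta)$, where
$\zeta$ and $\eta$ are the residues of $Z/u^k$ and $\xi/u^{v(\xi)}$.

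The function $k\mapsto m_k(g)$ is concave, non-decreasing and non-negative on $[0,\infty)$. Therefore it is subadditive, and
$m_k(g)/k$ is non-increasing.

\begin{lem}\label{disc}
Let $E$ be a divisor over $P$. Then $a(X,E)\ge v_E(z)+v_E(u)-1$, with equality if and only if $v_E$ is monomial in $\xi,Z,u$.
\end{lem}
\begin{proof}
The canonical module of the index one cover is generated by
\[ \frac{dx\wedge dz\wedge du}{x}=\frac{zu}{r}\,\Omega,\qquad \Omega=\frac{d\xi}{\xi}\wedge\frac{dZ}{Z}\wedge\frac{du}{u}.\]
The form $\Omega$ has at most a simple pole along $E$. Choose a basis $t_0,t_1,t_2$ of the group of monomials in $\xi,Z,u$ with
$v_E(t_1)=v_E(t_2)=0$. The residue of $\Omega$ along $E$ is $\pm v_E(t_0)\,d\log\bar t_1\wedge d\log\bar t_2$. It is non-zero
exactly when $\bar t_1$ and $\bar t_2$ are algebraically independent, that is, when $v_E$ is monomial.
\end{proof}

\subsection{Divisorial ideals}\label{sCl}
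The index one cover is \'etale over the punctured spectrum of $\hat A$, which is regular. So on the punctured spectrum each of
$\dv(x^r)$, $\dv(y^r)$ and $\dv(Z)$ is $r$ times a Cartier divisor. We have $\dv(x^r)=r\sum D_j$, and thus
$(r,\dots,r)\in L$.

The group $\Cl\hat A\otimes\Q$ is generated by $D_1,\dots,D_\ell$, with the single relation $\sum D_j=0$. See
\cite[2.2.7]{k} and \cite[Section 5.3]{chen}, and also \cite{iw} for the complete local ring of the cover. The map
$\Cl A\to\Cl\hat A$ is injective. Hence, if $X$ is not $\Q$-factorial, then $L$ contains a non-constant vector, and some
non-empty proper subset is admissible.

For $c\in\Z^\ell_{\ge0}$ let $M_c\subset\hat A$ be the ideal of the divisor $\sum c_jD_j$. Put $f_I=\prod_{j\in I}f_j$, and
\[ h_i=x^i\prod_j f_j^{\max(c_j-i,\,0)}\qquad(i\in\Z).\]
These are regular functions on the cover, since $h_i=y^{-i}\prod f_j^{c_j}$ for $i<0$. They satisfy $h_i^r\in M_{rc}$ and
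\begin{equation}\label{eratio}
 h_{i+1}/h_i=x/f_I,\qquad\text{where } I=\{j\mid c_j>i\}.
\end{equation}

\begin{lem}\label{expand}
Every $\psi\in M_c$ has a unique expansion $\psi=\sum C_{ipq}z^pu^qh_i$ with $i\in\Z$, $p,q\ge0$ and $C_{ipq}\in\Cc$.
Each term belongs to $M_c$, and $v_{k,\alpha}(\psi)$ is the minimum of the values of the terms.
\end{lem}
\begin{proof}
Write $\psi=\sum\psi_i$, with $\psi_i\in x^i\Cc[[z,u]]$ for $i\ge0$ and $\psi_i\in y^{-i}\Cc[[z,u]]$ for $i<0$. The ideal $M_c$
is closed and is stable under $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$, so it contains each $\psi_i$. Along every component of
the preimage of $D_j$ on the cover, $x$ and $f_j$ have order one and $y$ has order zero. Hence $\psi_i\in h_i\Cc[[z,u]]$. This
gives the expansion, and its terms are invariant by uniqueness. The last claim holds because $v_{k,\alpha}$ is monomial in
$x,z,u$.
\end{proof}

\section{Exceptional divisors which can be removed}\label{sRem}
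In this section $v$ is the valuation of a divisor over $P$.

\begin{defn}
We call $v$ \emph{removable} if $X$ has a projective resolution, isomorphic over $X\setminus P$, on which the center of $v$
is not an irreducible component of the fiber over $P$.
\end{defn}

\subsection{From local rings to resolutions}
Our constructions take place over $A_0$. The next lemma carries them over to $A$.

\begin{lem}\label{descent}
Let $R$ be a regular local ring dominated by $v$, with $A_0\subset R\subset\Frac A_0$ and $\dim R\ge2$, such that $\m R$ lies in
a prime of height one. Let $c\in L\cap\Z^\ell_{\ge0}$ and $M=M_c\cap A_0$. Assume that there are $b,b_1,\dots,b_s\in M$ such
that
\begin{enumerate}[(i)]
\item $R$ is a localization of the normalization of $A_0[b_1/b,\dots,b_s/b]$;
\item $\m^NM\subset bR$ for some $N$.
\end{enumerate}
Then $v$ is removable.
\end{lem}
\begin{proof}
Let $M'=(b,b_1,\dots,b_s)+\m^NM$. Then $M'R=bR$, so $R$ is the local ring at the center of $v$ on the normalized blow-up $Y_0$
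of $M'$.

Since $c\in L$, there is a divisorial ideal $J\subset A$ with $J\hat A\cong M\hat A$. As $M'$ has finite colength in $M$, there
is an ideal $J'\subset J$ of finite colength with $J'\hat A\cong M'\hat A$. Let $Y$ be the normalized blow-up of $J'$. It is
isomorphic to $X$ outside $P$. Isomorphic ideals have the same blow-up, and $A$ and $A_0$ are excellent, so $Y$ and $Y_0$
become isomorphic over $\hat A$. Thus they have the same closed fiber and the same complete local rings along it.

It follows that the center of $v$ is a regular point of $Y$ and is not a generic point of the fiber. Now resolve $Y$ by a
projective morphism which is an isomorphism over the regular locus \cite{hir}.
\end{proof}

\subsection{Toric charts}\label{sTor}
Let $B'$ be either $B$ or the local ring of a closed point on a surface obtained from $\Spec B$ by blowing up closed points.
Assume that $v$ dominates $B'$. The total transform of $H=(Z=0)$ has simple normal crossings and contains the exceptional
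curves. We choose regular parameters $p,q$ of $B'$ in which $Z$ is a unit times a monomial.

For $w\in\Z\times\Z^2_{\ge0}$ let $v_w$ be the valuation which is monomial in $\xi,p,q$ with weights $w$. We will record $w$ by
the triple $v_w(x,p,q)$. This is a linear change of coordinates, and the lattice condition becomes
$v_w(x)\in\frac arv_w(Z)+\Z$. We say that
\begin{itemize}
\item $w$ is \emph{positive} if $v_w$ is positive on $x$, $y$, $Z$ and $u$;
\item $w$ is \emph{horizontal} if $v_w(x)=0$ and $v_w|_{B'}$ is a positive multiple of the order along a curve $(p=0)$ or
$(q=0)$ which is not exceptional over $B$;
\item $w$ \emph{splits} if $w=w'+w''$ for lattice vectors $w'$ and $w''$, with $w'$ positive and $w''$ positive or horizontal.
\end{itemize}
The values of $v_w$ on $x$, $y=f/x$, $Z$ and $u$ are concave and homogeneous in $w$. So a combination of positive and
horizontal vectors with positive coefficients is positive, provided that one of the vectors is positive.

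For a regular cone $\sigma$, let $T_\sigma$ be the ring generated over $B'$ by the monomials in $\xi,p,q$ which are
non-negative on $\sigma$. It arises from the smooth toric variety of $\sigma$ by the regular base change $\Cc[p,q]\to B'$.
So $T_\sigma$ is regular, and its toric divisors give the valuations $v_w$ of the rays of $\sigma$. The following lemma adapts
the toric argument of \cite{ik}.

\begin{lem}\label{toric}
Assume that $w=v(x,p,q)$ is positive. If $v\ne v_w$, or if $w$ splits, then $v$ is removable.
\end{lem}
\begin{proof}
If $v\ne v_w$, let $\sigma$ be the ray through $w$. Otherwise $w$ is primitive and $w=w'+w''$. Then $w'$ and $w''$ span a plane
cone, and $w$ is not in its Hilbert basis. So $w$ is interior to a regular cone $\sigma$ spanned by two consecutive elements
of this basis. In both cases one ray of $\sigma$ is positive, and the other, if there is one, is positive or horizontal.

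Let $R$ be the local ring of $T_\sigma$ at the center of $v$. Then $R$ is regular and $\dim R\ge2$. The functions
$x^r=\xi^rZ^a$ and $y^r=f^r/x^r$ are regular off the toric divisors and have non-negative order along them. Hence
$A_0\subset R$, and $\m$ vanishes along the divisor of each positive ray.

Let $S$ be the multiplicative set of those $b\in A_0$ for which $bR$ contains a power of $\m$. An element of $A_0$ lies in $S$
if it is a unit of $B'$ times a monomial and has value zero on the horizontal ray, if there is one. For instance $x^r\in S$.

The ring $B'$ is a local ring on the blow-up of an ideal of $B$ of finite colength. So each of its elements is a fraction
$g/b$ with $g,b\in B$, where $b$ vanishes on $\Spec B'$ only along exceptional curves. Such a $b$ lies in $S$, and thus
$B'\subset S^{-1}A_0$. Applying this to $p=g/b$, we see that $p$ is a unit of $S^{-1}A_0$ unless it has positive value on a
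horizontal ray of $\sigma$. The same holds for $q$.

Let $\chi$ be a monomial which is non-negative on $\sigma$. Then $\chi^r$ is a unit of $B'$ times $(x^r)^ip^jq^l$. If $p$ or $q$
has positive value on a horizontal ray, then its exponent is non-negative. So $\chi^r\in S^{-1}A_0$, and $\chi\in S^{-1}A_0$ by
normality. Therefore $R$ is a localization of a ring $A_0[b_1/b,\dots,b_s/b]$ with $b\in S$. Now apply Lemma \ref{descent} with
$c=0$.
\end{proof}

The next construction combines a toric chart with the small modification on which $x/f_I$ becomes a coordinate
(cf. \cite[Section 2.2]{k}).

\begin{pro}\label{subset}
Let $k>r$. If an admissible set $I$ satisfies \eqref{estar}, then $v=v_{k,\alpha}$ is removable.
\end{pro}
\begin{proof}
Put $\alpha'=\alpha-d_k(I)$. By \eqref{estar} the valuation $v'=v_{k-r,\alpha'}$ is defined. Let $W=x/f_I$. Then
\[ \gamma:=v(W)=\alpha-m_k(f_I)=\alpha'-m_{k-r}(f_I)=v'(W).\]
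Both $v$ and $v'$ are monomial in $\xi/f_I,Z,u$. We repeat the construction of $T_\sigma$ over $B$ with $\xi/f_I$ in place of
$\xi$, and we record weights by the values on $(W,Z,u)$. Then
\[ (\gamma,k,1)=(\gamma,k-r,1)+(0,r,0).\]
The two summands span a regular cone $\sigma$, because $(0,r,0)$ is a primitive lattice vector and the first summand has last
entry one. Let $R$ be the local ring of $T_\sigma$ at the center of $v$. It is regular of dimension two. The functions
$x^r=W^rf_I^r$ and $y^r=W^{-r}(f/f_I)^r$ have no poles, so $A_0\subset R$. The divisor of $v'$ is cut out by $u$, so $\m R=uR$.
Moreover, $R$ is a localization of the normalization of
\begin{equation}\label{egen}
 A_0[\,W^r/u^{r\gamma},\ u^{r\gamma}/W^r,\ Z/u^{k-r}\,].
\end{equation}

Choose $c\in L\cap\Z^\ell_{\ge0}$ and $i\in\Z$ with $c_j>i$ for $j\in I$ and $c_j<i$ for $j\notin I$. To do so, double the vector
given by admissibility and add a multiple of $(r,\dots,r)$. By \eqref{eratio}, the ideal $M=M_{rc}\cap A_0$ contains $h_i^r$ and
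$h_{i\pm1}^r=W^{\pm r}h_i^r$. Let $b=u^Nh_i^r$ with $N$ large. Then the three generators in \eqref{egen} belong to $b^{-1}M$.

By Lemma \ref{expand}, $M$ is generated by finite $\Cc[[z,u]]$-linear combinations of the functions
$x^l\prod_jf_j^{\max(rc_j-l,0)}$. Each of these functions equals $h_i^rW^{l-ri}$ times a product of non-negative powers of the
$f_j$. The ring $\Cc[[z,u]][W^{\pm1}]$ is integral over $B[W^{\pm r}]\subset R[1/u]$. Hence $M\subset bR[1/u]$. Since $\m R=uR$,
we get $\m^{N'}M\subset bR$ for large $N'$, and Lemma \ref{descent} applies.
\end{proof}

\subsection{The remaining candidates}
\begin{pro}\label{cand}
If $v$ is not removable, then $v=v_{k,\alpha}$ for some $k\le2r$.
\end{pro}
\begin{proof}
Suppose first that $u$ appears in $f$. Taking $f$ as the coordinate $u$ does not change the $v_{k,\alpha}$, and $\hat A$ is the
quotient singularity $\frac1r(a,-a,1)$. Its economic resolution is a composition of weighted blow-ups over $P$, so it
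descends to $X$. The fiber over $P$ is the union of the divisors $v_{k,\alpha}$ with $k<r$ (\cite[(5.7)]{reid},
\cite[Proposition 3.1]{chen}). Every other valuation is therefore removable.

From now on $u$ does not appear in $f$. Thus
\begin{equation}\label{eone}
 \text{either } m_1\ge2,\quad\text{or}\quad r>1\text{ and } f\in(\text{unit})\cdot Z+u^2B.
\end{equation}
Put $\alpha=v(x)$ and $\beta=v(y)$. By the symmetry between $x$ and $y$ we may assume that $\alpha\le\beta$. Replacing $u$ by
$u+Z$ if necessary, we may also assume that $e_0:=v(u)\le v(Z)$. This replacement changes neither the $m_k$ nor the
$v_{k,\alpha}$. We first show that $v=v_{k,\alpha}$ for some $k\geq1$.

\medskip\noindent\emph{Case 1: $\alpha\le e_0$.}
Take $B'=B$ and $(p,q)=(Z,u)$. The vectors $(0,r,0)$ and $(0,0,1)$ are horizontal. Put $j=1$ if $m_1\ge2$, and $j=2$ otherwise.
Then $m_j\ge2$, so there is a positive lattice vector $w_0=(\gamma,j,1)$ with $1\le\gamma<2$.

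We claim that $j\alpha\le v(Z)$. This is clear if $j=1$ or if $v(Z)\ge2e_0$. In the remaining case \eqref{eone} gives
$v(Z)=v(f)=\alpha+\beta\ge2\alpha$. Hence
\[ w=(\alpha,v(Z),e_0)=\lambda_0w_0+\lambda_1(0,r,0)+\lambda_2(0,0,1),\qquad \lambda_0=\alpha/\gamma>0,\quad\lambda_1,\lambda_2\ge0.\]
So $w$ is positive. By Lemma \ref{toric}, $v=v_w$ and $w$ does not split. The latter forces $\lambda_0\le1$ and $\lambda_2<1$.
Thus $e_0=\lambda_0+\lambda_2=1$, and $v=v_{k,\alpha}$ with $k=v(Z)$.

\medskip\noindent\emph{Case 2: $\alpha>e_0$.}
Let $\nu$ be the restriction of $v$ to $\Frac B$. Its residue field is transcendental over $\Cc$, since $\Frac A_0$ has
transcendence degree one over $\Frac B$. By Zariski's theorem, blowing up the centers of $\nu$ gives a finite sequence of
two-dimensional regular local rings $B=B_0\subset\dots\subset B_N$ with $\nu=e\cdot\ord_{B_N}$ and $e\le e_0$. Let $\rho_i$ be the
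multiplicity of the strict transform of $f$ in $B_i$. Then $m_1=\rho_0\ge\dots\ge\rho_N=:\rho$. Along every exceptional curve,
$f$ has order at least $m_1$.

Take $B'=B_N$, so that $w=(\alpha,e,e)$. Since $v_w$ restricts to $\nu$, we have $v_w(y)=\beta$, and $w$ is positive. Again $v=v_w$
and $w$ does not split.

Choose a lattice vector $(\gamma,1,1)$ with $\gamma\le\alpha/e<\gamma+1$. Since $\beta\ge\alpha>e$, we have $\gamma>0$ and
$\gamma+1<(\alpha+\beta)/e=\ord_{B_N}f$. So $(\gamma,1,1)$ and $(\gamma+1,1,1)$ are positive. The vector $w$ is a sum of $e$
vectors, each equal to one of these two. Hence $e=1$.

If the closed point of $B_N$ lies on the strict transform of $H$, then $\nu$ is monomial with $\nu(Z,u)=(N+1,1)$, and
$v=v_{N+1,\alpha}$. We show that the other two positions of this point are impossible.

\begin{enumerate}[(a)]
\item The point is not on the strict transform of $H$ and lies on exactly one exceptional curve $(p=0)$. Let $n_1=\ord_pf$.
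Then $\alpha+\beta=n_1+\rho$ and $\rho\le m_1\le n_1$. The vector $(0,0,1)$ is horizontal, so $(\alpha,1,0)$ is not positive, that
is, $\alpha\ge n_1$. It follows that
\[\alpha=\beta=n_1=\rho=m_1.\]
If $N\ge2$, then $n_1=\ord_{B_{N-1}}f\ge m_1+\rho$, which is false. So $N=1$ and $v(Z)=1$. Since $\alpha$ is an integer in
$\frac ar+\Z$, we get $r=1$. Now $\rho_1=m_1$ says that the leading form of $f$ is a power of a linear form which is not
proportional to $z$. This contradicts our choice of $z$.

\item The point lies on two exceptional curves $(p=0)$ and $(q=0)$, the second being the last one created. Let $n_1$ and
$n_2$ be the orders of $f$ along them. Then $n_1\ge\rho$ and $n_2=\ord_{B_{N-1}}f\ge n_1+\rho$. Hence
\[ 2\alpha\le n_1+n_2+\rho\le\tfrac43(n_1+n_2).\]
As $\alpha>e_0\ge2$, we obtain $2<\alpha<n_1+n_2-1$.

The positive lattice vectors $(\gamma_1,1,0)$ and $(\gamma_2,0,1)$ are those with $0<\gamma_i<n_i$, where $\gamma_i$ runs through a
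fixed coset of $\Z$. They exist if $n_i\ge2$. If $n_i=1$, then by \eqref{eone} we have $r>1$ and $Z$ has order one along the
curve. The coset is then $\frac ar+\Z$, so they exist in this case too. The sums $\gamma_1+\gamma_2$ are consecutive elements of
$\alpha+\Z$. The least is at most $2$ and the greatest is at least $n_1+n_2-2$. So $\alpha$ is one of them and $w$ splits, a
contradiction.
\end{enumerate}

Thus $v=v_{k,\alpha}$ in both cases. If $k>2r$, then $2\alpha\le m_k\le\frac k{k-r}m_{k-r}<2m_{k-r}$. So $I=\emptyset$ satisfies
\eqref{estar}, and $v$ is removable by Proposition \ref{subset}. Hence $k\le2r$.
\end{proof}

\section{Nash valuations of singularities of type $cA/r$}\label{sNash}
In this section $X$ is as in \eqref{eX}. We use the usual lifting of arcs on a quotient (cf. \cite{dl}). A $K$-arc through
$P$ lifts to a solution $(x,y,z)$ of $xy=f(z)$ in the maximal ideal of $K[[t^{1/r}]]$. The Galois group acts on this lift
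through the cyclic group. So for some $1\le k\le r$ the exponents of $t$ in $x$, $y$ and $z_i$ are congruent modulo $\Z$ to
$\frac{ka}r$, $-\frac{ka}r$ and $\frac{ka_i}r$. We then say that the lift has \emph{class $k$}.

Let $N_{k,\alpha}$ be the set of arcs with a lift of orders exactly $(\alpha,m_k-\alpha,\omega_k)$. Such a lift is given by
\[ x=t^\alpha\varepsilon_0(t),\qquad z_i=t^{\omega_{k,i}}\varepsilon_i(t),\qquad y=f(z)/x,\]
where the $\varepsilon_i\in K[[t]]$ are subject only to a non-empty open condition on their constant terms. So $N_{k,\alpha}$ is
irreducible. At its generic point the coefficients of the $\varepsilon_i$ are algebraically independent over $\Cc$, and the
valuation is $v_{k,\alpha}$. The closure $C_{k,\alpha}$ of $N_{k,\alpha}$ is therefore the maximal divisorial set of
$v_{k,\alpha}$.

\begin{lem}\label{lower}
Let $m\geq1$ be an integer, and let $\alpha_1,\beta_1>0$ be such that $\alpha_1+\beta_1$ is an integer $\ge m$. Assume that
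$\alpha_1\notin\Z$ or $m\ge2$. Then there is $\alpha\in\alpha_1+\Z$ with $0<\alpha\le\alpha_1$ and $0<m-\alpha\le\beta_1$.
\end{lem}
\begin{proof}
As long as the sum exceeds $m$, one of the two numbers exceeds one. Subtract one from it and repeat.
\end{proof}

The last hypothesis always holds when $m=m_k$ and $\alpha_1\in\frac{ak}r+\Z$, because $m_r$ is the multiplicity of $f$.

\begin{lem}\label{cover}
$\Arc(X,P)$ is the union of the sets $C_{k,\alpha}$, $1\le k\le r$.
\end{lem}
\begin{proof}
We follow the proof of \cite[Theorem 1]{jk}. Take a lift of class $k$. All the deformations below preserve the class and pass
through $P$, and at each step we may replace the arc by the generic arc of the deformation.

If $x=y=0$, deform $x$ to $st^{\alpha_0}$ with $0<\alpha_0\in\frac{ak}r+\Z$. If exactly one of them vanishes, say $y$, replace $z_i$
by $z_i+s\lambda_it^{\omega_{k,i}+N}$ with $\lambda\in K^n$ general and $N$ large, and put $y=f(z)/x$. So we may assume that
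$xy\ne0$.

By Lemma \ref{lower} we can write $x=t^\alpha g$ and $y=t^{m_k-\alpha}h$ with $0<\alpha<m_k$ and $g,h\in K[[t]]$. Put
$\tilde z_i=z_i+s\lambda_it^{\omega_{k,i}}$ with $\lambda$ general. Then $f(\tilde z)=t^{m_k}F(s,t)$, where $F(s,0)\ne0$ and
$F(0,t)=gh$. By Lemma \ref{newton} we may lift this to $F=GH$. Then $(t^\alpha G,t^{m_k-\alpha}H,\tilde z)$ deforms the given arc
into $N_{k,\alpha}$.
\end{proof}

\begin{lem}\label{adj}
If $v_{j,\alpha'}\prec v_{k,\alpha}$, then $C_{k,\alpha}\subsetneq C_{j,\alpha'}$.
\end{lem}
\begin{proof}
Let $(\alpha'',\beta'',\omega'')$ be the difference of the two weight vectors, and let $m''=\wt_{\omega''}f$, a positive integer.
Since $\omega''\ne0$, we have $j\ne k$. So $\alpha''$ and $\beta''$ are positive and are not integers. The weight of $f$ is
superadditive, so $\alpha''+\beta''=m_k-m_j\ge m''$. Lemma \ref{lower} gives $\gamma\in\alpha''+\Z$ with $0<\gamma\le\alpha''$ and
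$0<m''-\gamma\le\beta''$.

Let $(x,y,z)$ be a lift of the generic arc of $N_{k,\alpha}$, and put
\[ \tilde z_i=t^{\omega_{j,i}}(t-s)^{\omega''_i}\varepsilon_i(t).\]
Then $f(\tilde z)=t^{m_j}(t-s)^{m''}F(s,t)$ with $F\in K[[s,t]]$. We have $F(s,0)\ne0$ because the $\varepsilon_i(0)$ are
algebraically independent. The series $F(0,t)$ is the product of the power series $x/t^{\alpha'+\gamma}$ and
$y/t^{m_j-\alpha'+m''-\gamma}$. After replacing $s$ by a power $s^N$ everywhere, we lift this factorization to $F=GH$ and put
\[ \tilde x=t^{\alpha'}(t-s^N)^\gamma G,\qquad \tilde y=t^{m_j-\alpha'}(t-s^N)^{m''-\gamma}H.\]
Every invariant monomial in $\tilde x,\tilde y,\tilde z$ lies in $K[[s,t]]$, so we have defined a wedge on $X$. Its special arc
is the generic point of $C_{k,\alpha}$, and its generic arc lies in $N_{j,\alpha'}$.
\end{proof}

\begin{lem}\label{conv}
If $C_{k,\alpha}$ is not an irreducible component of $\Arc(X,P)$, then there is $v_{j,\alpha'}\prec v_{k,\alpha}$.
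\end{lem}
\begin{proof}
Put $\beta=m_k-\alpha$. Lemma \ref{csel} gives a wedge whose special arc is the generic point of $C_{k,\alpha}$ and whose
generic arc lies in $\Arc(X,P)\setminus C_{k,\alpha}$. By Lemma \ref{newton} we may assume that the zeros of $x^r$, $y^r$ and the
$z_i^r$ on the wedge lie on distinct branches $t=\tau_l(s)$, $l=0,1,\dots$, where $\tau_0=0$.

Let $w^l=(\alpha^l,\beta^l,\omega^l)$ be $\frac1r$ times the vector of their orders along the $l$-th branch. It is integral on
invariant monomials, so it is congruent to $\frac{k_l}r(a,-a,a_1,\dots,a_n)$ for some $k_l$. We have
$\sum_lw^l=(\alpha,\beta,\omega_k)$. All entries of $w^0$ are positive, since the generic arc passes through $P$.

Let $\Lambda=\{l\ge1\mid\omega^l\ne0\}$. For $l\in\Lambda$ the entries of $\omega^l$ lie in $[0,1)$, so $k_l\not\equiv0$ modulo $r$.
Hence $\alpha^l$ and $\beta^l$ are positive and are not integers. In particular,
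\begin{equation}\label{evan}
 f=xy\ \text{ vanishes along }\ t=\tau_l(s)\quad\text{for every } l\in\Lambda.
\end{equation}

Suppose that $\wt_{\omega^l}f>0$ for some $l\in\Lambda$. Then $\omega_k-\omega^l=\omega_j$ with $j\equiv k-k_l$, and $m_k\ge m_j+1$.
Subtract from $\alpha$ and $\beta$ the fractional parts of $\alpha^l$ and $\beta^l$. We get two positive numbers with sum
$m_k-1\geq m_j$, the first of which lies in $\frac{aj}r+\Z$. Lemma \ref{lower} now gives $v_{j,\alpha'}\prec v_{k,\alpha}$.

It remains to rule out the case in which $\wt_{\omega^l}f=0$ for all $l\in\Lambda$. The group of units of $K[[s,t]]$ is divisible.
So there are units $\varepsilon_i(s,t)$ such that the formulas
\[ z_i=\varepsilon_i(s,t)\,t^{\omega^0_i}\prod_{l\in\Lambda}(t-\tau_l)^{\omega^l_i}\]
give the pull-back of every invariant monomial in $z$. The coefficients of the $\varepsilon_i(0,t)$ are algebraically
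independent, because the special arc is generic. If $\Lambda=\emptyset$, then $f$ is a unit times $t^{m_k}$, and the generic arc
lies in $N_{k,\alpha}$. This is false, so $N:=|\Lambda|\ge1$.

Substituting these formulas in $f$ gives a polynomial $G(t,\tau,\varepsilon)$ with complex coefficients. Consider the affine
space of dimension $N+nN$ whose points are the pairs $(\tau,e)$, where $\tau=(\tau_l)_{l\in\Lambda}$ and $e$ is an $n$-tuple of
polynomials in $t$ of degree less than $N$. Let $V$ be the locally closed subset on which the $\tau_l$ are distinct and
non-zero and
\[ G(\tau_l,\tau,e(\tau_l))=0\qquad\text{for all } l\in\Lambda.\]
For a fixed such $\tau$, the vectors $e(\tau_l)\in\Cc^n$ form a system of coordinates on the space of all $e$. The $l$-th
equation involves only $e(\tau_l)$, and it is non-trivial because $\wt_{\omega^l}f=0$. Hence
\[\dim V\le N+(n-1)N=nN.\]

Let $e_i(s,t)$ be the remainder in the Weierstrass division of $\varepsilon_i(s,t)$ by $\prod_{l\in\Lambda}(t-\tau_l(s))$. Then
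$(\tau(s),e(s,t))$ is a $K[[s]]$-point of our affine space. By \eqref{evan} its generic point lies in $V$. Its closed point has
$\tau=0$, so it lies in $\overline V\setminus V$, which has dimension less than $nN$. But
$e_i(0,t)\equiv\varepsilon_i(0,t)$ modulo $t^N$, so the closed point has $nN$ algebraically independent coordinates. This is a
contradiction.
\end{proof}

\section{Essential valuations of terminal singularities of type $cA/r$}\label{sEss}
We return to the threefold \eqref{eT}. Throughout this section $v=v_E=v_{k,\alpha}$ with $k\le2r$.

\subsection{The center on a resolution}
\begin{lem}\label{top}
Let $k=2r$, and assume that no admissible set satisfies \eqref{estar}. Then $\alpha=m_r$, $m_{2r}=2m_r$, and $X$ is
$\Q$-factorial.
\end{lem}
\begin{proof}
The empty set and the whole set give $m_r\le\alpha\le m_{2r}-m_r$. Since $m_{2r}(f_j)\le2m_r(f_j)$ for all $j$, equality holds
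everywhere, and $d_{2r,j}=m_r(f_j)>0$. So every non-empty proper subset $I$ has $0<d_{2r}(I)<m_r$ and satisfies \eqref{estar}.
Hence no such subset is admissible, and $X$ is $\Q$-factorial by Section \ref{sCl}.
\end{proof}

The next lemma is the discrepancy argument of \cite{dF}, \cite{jk} and \cite[Lemma 5.2]{chen}, carried out without
$\Q$-factoriality.

\begin{lem}\label{center}
Let $Y\to X$ be a resolution on which the center $\Gamma$ of $v$ is not a component of the fiber over $P$. Then $k>r$, and one of
the following holds.
\begin{enumerate}[(1)]
\item $k=2r$ and $X$ is not $\Q$-factorial.
\item $\Gamma$ is a curve and $E$ is obtained by blowing it up. Exactly one exceptional divisor $F$ contains $\Gamma$, and
$v_F=v_{k-r,\alpha'}$ for some $\alpha'$. In the completion $\hat R$ of $R=\Oo_{Y,\Gamma}$, the function $u$ is an equation of $F$,
and $Z=(\text{unit})\cdot u^{k-r}s^r$ for an element $s$ of order one which is prime to $u$.
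\end{enumerate}
\end{lem}
\begin{proof}
We have $\frac kr=a(Y,E)+v(K_{Y/X})$, and every exceptional divisor has a positive coefficient in $K_{Y/X}$. The integer
$a(Y,E)$ is at least $\operatorname{codim}\Gamma-1$, with equality only for the blow-up of $\Gamma$.

Suppose that $\Gamma$ is a point. Then $k=2r$, and no exceptional divisor contains $\Gamma$. So the exceptional locus is not of
pure codimension one, and $X$ is not $\Q$-factorial (cf. \cite[Lemma 17]{jk}).

Otherwise $\Gamma$ is a curve in a divisor $F$ over $P$. Then $a(Y,E)<2$, so $v=\ord_R$. By continuity, the orders along the
maximal ideal and along $F$ restrict to $v$ and $v_F$ under the map $\hat A\to\hat R$. The function $u$ vanishes along $F$ and
$v(u)=1$, so $u$ is an equation of $F$.

The scheme $\Spec\hat R[1/u]$ maps to the punctured spectrum of $\hat A$, where $\dv(Z)$ is divisible by $r$. Since $\hat R$ is
factorial, $Z=(\text{unit})\cdot u^{k'}s^r$, with $s$ prime to $u$ and $k'=v_F(Z)\ge1$. Thus $k=k'+r\ord s$. By
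Lemma \ref{disc},
\[ \frac kr\ge1+a(X,F)\ge1+\frac{k'}r.\]
So $k-k'$ is a positive multiple of $r$ which is less than $2r$. Hence $k'=k-r$, and both inequalities are equalities. The
first equality says that no other exceptional divisor contains $\Gamma$. The second says that $v_F$ is monomial.
\end{proof}

\subsection{The divisor class of a center}
\begin{pro}\label{nec}
If $v_{k,\alpha}$ is not essential, then $k>r$ and some admissible set satisfies \eqref{estar}.
\end{pro}
\begin{proof}
By Lemma \ref{top} we may assume that we are in case (2) of Lemma \ref{center}. The residue field of $R$ is the function
field of $\Gamma$. Choose a unit $\varphi\in R$ whose residue is transcendental over $\Cc$. On $X$ write
$\dv(\varphi)=\Delta_1-\Delta_0$, where $\Delta_0$ and $\Delta_1$ are effective and have no common component.

A prime divisor of $\Spec R$ other than $F$ is not exceptional, and $\varphi$ is a unit along it. So it does not map into
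$\Delta_0$. Therefore the Cartier divisor $\Delta_0|_{X\setminus P}$ pulls back to zero on $\Spec R\setminus F$, and hence on
$\Spec\hat R[1/u]$.

By Section \ref{sCl} there are $N>0$, $c\in\Z^\ell_{\ge0}$ and $\psi_0\in\hat A$ such that, on $\Spec\hat A$,
\[ \dv(\psi_0)=N\Delta_0+\sum c_jD_j.\]
Then $c\in L$, and both $\psi_0$ and $\psi_1=\varphi^N\psi_0$ belong to $M_c$. The pull-back of $\sum c_jD_j$ to $\Spec\hat R[1/u]$
is $\dv(\psi_0)$. So in $\hat R[1/u]$ every element of $M_c$ is divisible by $\psi_0$, and every $h_l^r$ is divisible by
$\psi_0^r$.

Let $\psi$ be $\psi_0$ or $\psi_1$, and expand it as in Lemma \ref{expand}. Let $\theta=Cz^pu^qh_i$ be a \emph{leading term}, that
is, a term with $v(\theta)=v(\psi)$. We have $\theta/\psi\in\hat R[1/u]$. Lemma \ref{expand}, applied to $v_F$, gives
$v_F(\theta/\psi)\ge0$. So $\theta/\psi$ lies in $\hat R$ and has order zero, which means that it is a unit. Now
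$\theta^r=C^rZ^pu^{rq}h_i^r$, and $Z$ is not a unit of $\hat R[1/u]$. It follows that
\begin{equation}\label{elead}
 p=0,\quad\text{and}\quad h_i^r/\psi_0^r\ \text{ is a unit of }\hat R[1/u].
\end{equation}
The exponent $q$ is determined by $i$, because $v(\theta)=v(\psi_0)$.

If all the leading terms of $\psi_0$ and $\psi_1$ had the same index $i$, then the residue of $\psi_1/\psi_0=\varphi^N$ would be a
constant. So \eqref{elead} holds for two indices $i<i'$. For each prime divisor of $\Spec\hat R[1/u]$, the order of $h_l^r$ along
it is a convex function of $l$. This function attains its minimum at $i$ and at $i'$, and hence also at $i+1$. By
\eqref{eratio}, $(x/f_I)^r$ is therefore a unit of $\hat R$ times a power of $u$, where $I=\{j\mid c_j>i\}$.

The set $I$ is admissible, and $v$ and $v_F$ agree on $x/f_I$. Thus $\alpha-m_k(f_I)=\alpha'-m_{k-r}(f_I)$, that is,
$\alpha=d_k(I)+\alpha'$. Since $0<\alpha'<m_{k-r}$, this is \eqref{estar}.
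\end{proof}

\subsection{Analytic resolutions}
On a non-projective analytic resolution the function $\varphi$ may not be available. We use monodromy instead.

\begin{pro}\label{anal}
Let $X$ be an analytic germ, and let $Y\to X$ be a proper bimeromorphic morphism from a complex manifold. If the center of
$v_{k,\alpha}$ on $Y$ is not a component of the fiber over $P$, then $k>r$ and some set $I$ satisfies \eqref{estar}.
\end{pro}
\begin{proof}
Lemma \ref{center} holds with the same proof, with the local ring at a general point of $\Gamma$ in place of $\hat R$. The purity
statement needed there is \cite[Lemma 17(2)]{jk}. So we may assume that we are in case (2). Near a general point of $\Gamma$ we
have $Z/u^{k-r}=s^r$, where the holomorphic function $s$ has multiplicity one along $\Gamma$.

Suppose that $du\wedge ds$ vanishes along $\Gamma$. Then $\zeta$ is constant on the fibers of $E\to\Gamma$, and so is $f/u^{m_k}$.
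On a general fiber, $x^r/u^{r\alpha}$ and $y^r/u^{r(m_k-\alpha)}$ are polynomials whose product is a non-zero constant. So
$\eta^r\zeta^a$, the restriction of $x^r/u^{r\alpha}$, is constant on the fibers too. This is impossible, as $\zeta$ and $\eta$ are
algebraically independent.

Hence $u$ and $s$ are part of a coordinate system at each point of a cofinite subset $\Gamma^\circ\subset\Gamma$. The $r$ choices
of the germ $s$ form an unramified $\mu_r$-cover of $\Gamma^\circ$. This cover is connected. Otherwise $s^{r/p}$ would be
single-valued for some prime $p$ dividing $r$, and $\zeta=(s/u)^r$ would be a $p$-th power in $\Cc(\zeta,\eta)$.

Write $f_j=u^{m_{k-r}(f_j)}g_j(s^r,u)$. The series $g_j$ is a strict transform of $f_j$, so it is a unit or is irreducible. Thus
$\mu_r$ permutes the irreducible factors of $g_j(s^r,u)$ in $\Cc\{s,u\}$ transitively. The product $\prod_j g_j(s^r,u)$ is
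reduced.

Outside $F$ the divisors of $x^r$ and $y^r$ are divisible by $r$, and $x^ry^r=f^r$. So, up to a unit, $x^r/u^{r\alpha'}$ is the
$r$-th power of the product of some of these irreducible factors. The set of factors which occur is locally constant on the
cover. It is therefore constant and $\mu_r$-invariant. Hence
\[x^r=(\text{unit})\cdot u^{r\alpha'}\prod_{j\in I}g_j(s^r,u)^r\]
for some $I$. Taking multiplicities along $\Gamma$, we get $\alpha=\alpha'+d_k(I)$.
\end{proof}

\section{Proof of the main theorems}\label{sThm}
\begin{proof}[Proof of Theorem \ref{nthm}]
By Lemma \ref{cover}, the components of $\Arc(X,P)$ are the maximal members of the finite family of sets $C_{k,\alpha}$.
Lemmas \ref{adj} and \ref{conv} identify them.

If $z_i$ is invariant, then the $i$-th entry of every $\omega_k$ is one. So a monomial in the invariant coordinates has weight
zero for every $\omega_k-\omega_j$. If $f$ contains such a monomial, then the relation $\prec$ is empty. Finally, $\alpha$ takes $m_k$
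values for $k<r$, and $m_r-1$ values for $k=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ethm}]
The valuations outside the list are removable by Propositions \ref{subset} and \ref{cand}. Those in the list are essential
by Proposition \ref{nec}. For an analytic germ they remain essential for all analytic resolutions by
Proposition \ref{anal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ecor}]
Part (1) follows from Theorem \ref{ethm} and Lemma \ref{top}.

For (2), let $k=r+j$ with $0<j<r$. If $v_{k,\alpha}$ is essential, then $m_j\le\alpha\le m_{r+j}-m_j$ and $\alpha\notin\Z$. By
subadditivity, the number of such $\alpha$ is at most
\[ \max(0,\,m_{r+j}-2m_j)\le m_r-m_j\le m_{r-j}.\]
For $k=2r$ there is at most one essential valuation, by Lemma \ref{top}. There is none if $m_r=1$, since then $u$ appears in $f$
and $m_{2r}=1$. So at most $m_1+\dots+m_{r-1}+(m_r-1)$ essential valuations are not Nash, and this is the number of Nash
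valuations. Equality holds for the singularity $xy=z^2-u^5$ of \cite{jk}.

For (3), fix $k$. The sums $d_k(I)$ range from $0$ to $m_k-m_{k-r}$. So $v_{k,\alpha}$ is essential exactly when
$\delta+m_{k-r}\le\alpha\le\delta'$ for two consecutive sums $\delta<\delta'$. If $k<2r$, then $\alpha\notin\Z$, and such an $\alpha$
exists if and only if $\delta'-\delta>m_{k-r}$. If $k=2r$, it exists if and only if $\delta'-\delta\ge m_r$.

It remains to see that the largest gap between consecutive sums is $\max_j(d_{k,j}-S_{j-1})$, where
$S_j=d_{k,1}+\dots+d_{k,j}$. No sum lies strictly between $S_{j-1}$ and $d_{k,j}$ when $S_{j-1}<d_{k,j}$, which gives one
inequality. The other follows by induction on $j$, because the sums of the first $j$ numbers are the sums of the first $j-1$
together with their translates by $d_{k,j}$.
\end{proof}

\begin{eg}
Let $r=2$ and $f=(Z^3+u^{11})(Z+u)$. This is the singularity of \cite[Example 6.2]{chen}, where $v_{3,9/2}$ is shown to be
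essential. We have $(m_1,m_2,m_3)=(4,7,10)$, so there are ten Nash valuations. The sums $d_3(I)$ are $0$ and $6$, so
\eqref{estar} excludes the intervals $(0,4)$ and $(6,10)$. Corollary \ref{ecor}(1) excludes $k=4$. Thus there are exactly two
further essential valuations, $v_{3,9/2}$ and $v_{3,11/2}$.
\end{eg}

\begin{eg}
Let $r=2$ and $f=(Z+u^2)(Z^4+u^{13})$. Then $(m_1,m_2,m_3,m_4)=(5,10,14,15)$. There are fourteen Nash valuations, and no
essential valuation has $k=4$. The sums $d_3(I)$ are $0$, $1$, $8$ and $9$. So the essential valuations of the analytic germ
which are not Nash are $v_{3,13/2}$ and $v_{3,15/2}$.

Now add to $f$ a general polynomial of high order. This makes $f$ irreducible as a polynomial and does not change the
analytic germ. The divisor $(x=0)$ on the resulting affine threefold is irreducible, and its complement is a finite quotient
of a factorial variety. So the threefold is $\Q$-factorial, and only the two trivial subsets are admissible. Its Zariski local
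ring therefore has two more essential valuations, $v_{3,11/2}$ and $v_{3,17/2}$.
\end{eg}

\begin{eg}
Let $g(z_1,\dots,z_n)$ be an even polynomial of multiplicity $2m$, and let
\[ X=(xy=g)/\tfrac12(1,\dots,1),\qquad X'=(xy=g+u^{2m})/\tfrac12(1,\dots,1,0).\]
In both cases $m_1=m$ and $m_2=2m$. On $X$ we have $v_{1,\alpha'}\prec v_{2,\alpha}$ for $\alpha'=\min(\alpha,m)-\frac12$, so there
are $m$ Nash valuations over the origin. On $X'$ the relation $\prec$ is empty, so there are $3m-1$.
\end{eg}

\end{document}
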